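# The sharp order of the mixing time of the random field Ising dynamics under weak spatial mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Alaoui, Eldan, Gheissari and Piana proved that weak spatial mixing in expectation implies a weak Poincaré inequality for the random field Ising model on a box of side $n$ in $\mathbb Z^d$. Under the same hypothesis, we prove that the worst-case mixing time and the inverse spectral gap are at most $\exp(O((\log n)^{(d-1)/d}))$ with high probability. We prove a matching lower bound for Gaussian fields at low temperature, and show that the exponent $(d-1)/d$ is sharp for every $\beta>\beta_c$. For Gaussian fields in two dimensions, the upper bound holds unconditionally, at every temperature and every disorder strength.

## 1. Introduction

### Setting

Let $G=(V,E)$ be a finite graph with $N$ vertices and maximum degree at most $\Delta$. Consider
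$$\mu(\sigma)\propto\exp\Big(\sum_{xy\in E}J_{xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big),\qquad\sigma\in\{\pm1\}^V .$$
The variables $J_{xy}\in[0,\beta]$ and $h_x\in\mathbb R$ are independent and otherwise arbitrary. We write $\mathbb P,\mathbb E$ for this disorder. The random field Ising model (RFIM) has $J\equiv\beta$ and i.i.d. symmetric fields. A deterministic boundary condition can be absorbed into the fields.

Equip $V$ with an integer-valued metric in which neighbours are at distance one. Let $B_r(v)\subset V$ be its balls, and let $b$ be a nondecreasing function with $|B_r(v)|\le b(r)$. A *lattice domain* is a finite induced subgraph of $\mathbb Z^d$ or of $(\mathbb Z/n\mathbb Z)^d$, $d\ge2$, with the ambient $\ell^\infty$ metric and $b(r)=(2r+1)^d$. The main example is $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$.

Let $\mu_W^\pm$ be $\mu$ conditioned on $\sigma\equiv\pm$ outside $W$, and put
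$$\delta_v(r)=\mu^+_{B_r(v)}(\sigma_v=+)-\mu^-_{B_r(v)}(\sigma_v=+).$$
As in [1], *weak spatial mixing* $\mathrm{WSM}(C)$ means that $\mathbb E\delta_v(r)\le Ce^{-r/C}$ for all $v$ and all $r\ge1$.

The Glauber dynamics resamples each spin at rate one from its conditional law. We write $\mathbf P,\mathbf E$ for the dynamics at fixed disorder. We use the monotone grand coupling, in which all chains share clocks and uniform variables. Let $X^\pm$ start from the constant configurations and set
$$\rho_v(t)=\mathbf P\big(X^+_t(v)\ne X^-_t(v)\big).$$
This is nonincreasing in $t$. We use the standard bounds
$$\max_\sigma\|P_t(\sigma,\cdot)-\mu\|_{\rm TV}\le\sum_v\rho_v(t),\qquad \mathrm{gap}^{-1}\le t_{\rm mix}/\log2,\tag{1}$$
where $t_{\rm mix}$ is the worst-case mixing time to distance $1/4$.

### Previous results

For the RFIM on $\Lambda_n$, El Alaoui, Eldan, Gheissari and Piana [1] proved the following, with high probability.

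* Under WSM, a weak Poincaré inequality holds. It gives $\mathrm{Var}_\mu(P_t\varphi)\lesssim n^\kappa t^{-\alpha}\mathrm{osc}(\varphi)^2$ and, assuming WSM on a family of subdomains, a polynomial-time approximate sampler. Their worst-case mixing bound under WSM is $\exp(O((\log n)^{d-1}))$.
* Under *strong* spatial mixing, $\mathrm{gap}^{-1}\le\exp(O((\log n)^{(d-1)/d}(\log\log n)^{d-1}))$.
* For Gaussian fields and large $\beta$, $t_{\rm mix}\ge\exp((\log n)^{(d-1)/(4d)})$. They conjecture that the true order is $\exp((\log n)^{(d-1)/d+o(1)})$.

Han [2] proved polynomial mixing on bounded-degree graphs for sufficiently anti-concentrated fields. Under WSM, that paper obtains a weak Poincaré inequality on graphs of stretched-exponential growth. For random interactions, the relaxation scale $\exp(-(\log t)^{d/(d-1)})$ was established in [3, 4], using hypotheses of strong mixing type when $d\ge3$. The recent papers [5, 6, 7] obtain mixing bounds for other models without control of arbitrary pinnings. To my knowledge, not even polynomial worst-case mixing was known for the RFIM under WSM when $d\ge3$.

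### New results

**Theorem 1.** Suppose a lattice domain satisfies $\mathrm{WSM}(C)$. There are $K,c>0$, depending only on $d,\beta,C$, such that
$$\mathbb E\rho_v(t)\le K\exp\big(-c(\log t)^{d/(d-1)}\big)\qquad(v\in V,\ t\ge1).\tag{2}$$
For every $L\ge\max(1,\log N)$, with probability at least $1-e^{-L}$,
$$\max\big(t_{\rm mix},\mathrm{gap}^{-1}\big)\le\exp\big(KL^{(d-1)/d}\big).\tag{3}$$

Thus weak spatial mixing gives a better bound than [1] obtains from strong spatial mixing.

In the next two theorems, $J\equiv\beta$ and the fields are i.i.d. centred Gaussians of any fixed positive variance. The domain is $\Lambda_n$ with free, periodic or any deterministic boundary condition. We write $\beta_c(d)$ for the zero-field critical point.

**Theorem 2.** There is $\beta_0(d)$ such that the following hold with probability tending to one, for some $c>0$ independent of $n$.

(a) If $\beta\ge\beta_0(d)$, then $\mathrm{gap}^{-1}\ge\exp(c(\log n)^{(d-1)/d})$.

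(b) If $\beta>\beta_c(d)$, then $\mathrm{gap}^{-1}\ge\exp(c(\log n/\log\log n)^{(d-1)/d})$.

**Theorem 3.** If $d=2$, then for every $\beta$ and every positive variance, $\mathrm{WSM}(C)$ holds with $C$ independent of $n$ and of the boundary condition. Hence $t_{\rm mix}\le e^{K\sqrt{\log n}}$ with probability tending to one.

For Gaussian fields satisfying WSM, Theorems 1 and 2 prove the conjecture of [1] for all $\beta>\beta_c$. For $\beta\ge\beta_0$ they give the sharper statement
$$\log t_{\rm mix}\asymp\log\mathrm{gap}^{-1}\asymp(\log n)^{(d-1)/d}.$$
For $\beta_c<\beta<\beta_0$, the bounds on $\log t_{\rm mix}$ still differ by a power of $\log\log n$.

**Corollary 4.**

(a) WSM is necessary for (2). More precisely, if a lattice domain satisfies $\max_v\mathbb E\rho_v(t)\le\psi(t)$ with $\psi(t)=o(t^{-d})$, then it satisfies $\mathrm{WSM}(C)$ with $C=C(d,\psi)$.

(b) On a lattice domain satisfying WSM, one can sample exactly from $\mu$ using $O(N)$ single-site updates, in expectation over the disorder and the algorithm.

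(c) On any family of graphs with a common growth bound $b(r)=e^{o(r)}$ that satisfies $\mathrm{WSM}(C)$, we have $t_{\rm mix}\le N^{o(1)}$ with probability at least $1-1/N$.

### Method and credit

We use the two-replica clusters of Chayes, Machta and Redner [8]. Cluster swapping also underlies the analysis of the planar RFIM in [9]. The upper bound has three steps.

1. After a bounded time, these clusters have exponential tails in volume, from any initial state.
2. A cluster of volume $m$ can be swapped one site at a time at cost $\exp(O(m^{(d-1)/d}))$. So once the entropy dissipation is small, the two replicas have nearly the same magnetization.
3. A recursion of Martinelli and Olivieri [12] amplifies this estimate.

Galanis and Štefankovič [6] sweep through *equilibrium* disagreement components to prove weak Poincaré inequalities. Small dissipation as a substitute for equilibrium appears in [11] and [7]. The isoperimetric origin of the exponent is as in [3, 1]. For the lower bound, we choose the signs of the fields sequentially so that the two phases remain balanced in every subregion.

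## 2. A general relaxation theorem

For $S,R\subset V$, let $\mathrm{cut}(S,R)$ count the edges with exactly one endpoint in $R$ and at least one endpoint in $S$. Call $w$ a *sweep bound* if for each $m\ge1$ there is a random total order of $V$ with the following property: for each $S$ with $|S|\le m$, with probability at least $1/2$, all initial segments $R$ satisfy $\mathrm{cut}(S,R)\le w(m)$.

**Theorem 5.** Let $w$ be a sweep bound. Suppose that for some integer $r\ge0$, with $D=b(2r+2)$,
$$\max_v\mathbb E\delta_v(r)\le\frac1{20D}.\tag{4}$$
There is $K_0=K_0(\beta,\Delta,D)$ such that for every $v$ and every integer $m\ge D$, writing $b_m=b(m+r)$,
$$\mathbb E\delta_v(m+r)\le e^{-m/D},\tag{5}$$
$$\mathbb E\rho_v(t)\le7b_me^{-m/D}\quad\text{whenever }t\ge K_0m^2b_m^3e^{4\beta w(m)}.\tag{6}$$

For Gaussian fields of large variance, (4) holds with $r=0$. So by (5), the hypothesis of Theorem 1 can be met in every dimension and at every $\beta$.

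### 2.1 Two replicas

Fix the disorder and $v\in W\subset V$. Let $\pi=\pi_W=\mu_W^+\otimes\mu_W^-$, a measure on pairs $\zeta=(\sigma,\sigma')$. Put
$$s_x=\tfrac12(\sigma_x-\sigma'_x),\qquad a_x=\tfrac12(\sigma_x+\sigma_x').$$
Then $s\equiv1$ outside $W$, and
$$\pi(\zeta)\propto\exp\Big(2\sum_{xy}J_{xy}(s_xs_y+a_xa_y)+2\sum_xh_xa_x\Big).\tag{7}$$
For $A\subset W$, let $\zeta^A$ be obtained by exchanging $\sigma$ and $\sigma'$ on $A$. This changes the sign of $s$ on $A$ and preserves $a$. We order pairs by the coordinatewise order of $(\sigma,-\sigma')$. In this order, $\pi_W$ is stochastically decreasing in $W$.

Independently of all spins, *mark* each edge $xy$ independently with probability $1-e^{-4J_{xy}}$. Measures on pairs are understood to include these marks.

For $R\subset V$, let $\chi=-1$ on $R$ and $\chi=1$ off $R$. A path is *$R$-open* if its edges are marked and $s=\chi$ on its vertices. Let $\mathcal C_v^R$ be the set reached from $v$ by such paths; it is empty if $s_v\ne\chi_v$. Let $p_R(S\mid\zeta)$ be the probability, over the marks, that $\mathcal C^R_v=S$. For $R=\emptyset$ we simply say *open* and write $\mathcal C_v$. This set is increasing in $\zeta$.

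**Lemma 6.** If $v\in S\subset W$ and $\zeta$ has $s\equiv1$ on $S$, then
$$\pi(\zeta^{S\cap R})\,p_R(S\mid\zeta^{S\cap R})=e^{\lambda}\,\pi(\zeta)\,p_\emptyset(S\mid\zeta),\qquad|\lambda|\le4\beta\,\mathrm{cut}(S,R).$$

*Proof.* The pair $\zeta^{S\cap R}$ has $s=\chi$ on $S$. For this pair, $\mathcal C_v^R=S$ exactly when two independent events occur.

The first is that the marked edges inside $S$ connect $S$. Its probability does not depend on $R$. The second is that every edge $xy$ with $x\in S$, $y\notin S$ and $s_y=\chi_y$ is unmarked. Its probability is
$$\prod_{xy:\,x\in S,\,y\notin S}\exp\big(-2J_{xy}(|s_y|+\chi_ys_y)\big).$$
By (7), the left side of the lemma is therefore a factor independent of $R$ times $e^\lambda$, where
$$\lambda=\sum_{xy\subset S}2J_{xy}(\chi_x\chi_y-1)+\sum_{xy:\,x\in S,\,y\notin S}2J_{xy}(\chi_x-\chi_y)s_y .$$
Only edges counted by $\mathrm{cut}(S,R)$ contribute, each by at most $4\beta$ in absolute value. In particular, $\lambda=0$ for $R=\emptyset$. ∎

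Taking $R=V$ shows that swapping a whole cluster contained in $W$ preserves its weight. The set $\mathcal C_v^V$ always lies in $W$, so $\pi(s_v=-1)=\pi(s_v=1,\ \mathcal C_v\subset W)$. Hence, for every radius $\ell$,
$$\delta_v(\ell)=\pi_{B_\ell(v)}\big(\mathcal C_v\not\subset B_\ell(v)\big).\tag{8}$$

### 2.2 Swapping a cluster one site at a time

The *pair chain on $W$* consists of two independent Glauber chains, for $\mu_W^+$ and $\mu_W^-$. Its Dirichlet form is $\mathcal E(g)=\sum_i\pi(\mathrm{Var}_i\,g)$. Here $i$ ranges over the $2|W|$ spins, and $\mathrm{Var}_i$ is the variance conditional on all other spins.

**Lemma 7.** If $W\supset B_m(v)$, then every probability measure $\nu=g^2\pi$ on pairs, with $g\ge0$, satisfies
$$\nu(s_v)\le\nu(|\mathcal C_v|>m)+\big(32\,m\,e^{4\beta(w(m)+\Delta)}\,\mathcal E(g)\big)^{1/2}.$$

*Proof.* Let $\sum^*$ denote summation over $(\zeta,S)$ with $v\in S$ and $|S|\le m$, with weight $\pi(\zeta)p_\emptyset(S\mid\zeta)$. Only connected sets $S\subset W$ contribute. By definition, and by Lemma 6 with $R=V$,
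$$\nu(s_v=1)=\nu(|\mathcal C_v|>m)+{\sum}^*g(\zeta)^2,\qquad\nu(s_v=-1)\ge{\sum}^*g(\zeta^S)^2 .$$
Use $x^2-y^2\le2x(x-y)$, the Cauchy–Schwarz inequality and $\sum^*g(\zeta)^2\le1$. This gives
$$\nu(s_v)\le\nu(|\mathcal C_v|>m)+2\sqrt I,\qquad I={\sum}^*\big(g(\zeta)-g(\zeta^S)\big)^2.\tag{9}$$

Put $\phi_x(\zeta)=(g(\zeta)-g(\zeta^{\{x\}}))^2$. Take the random order from the sweep bound, and let $R_x$ be the set of vertices strictly before $x$. Swapping the sites of $S$ in order gives
$$\big(g(\zeta)-g(\zeta^S)\big)^2\le m\sum_{x\in S}\phi_x(\zeta^{S\cap R_x}).$$
For each $S$, all cuts are at most $w(m)$ with probability at least $1/2$. Averaging over the order,
$$I\le2m\sum_{x\in W}\mathrm E_{\rm order}{\sum}^*\mathbf 1_{\{\mathrm{cut}(S,R_x)\le w(m)\}}\,\phi_x(\zeta^{S\cap R_x}).$$
Fix $x$ and the order. By Lemma 6, the inner sum is at most
$$e^{4\beta w(m)}\sum_\eta\pi(\eta)\phi_x(\eta)\sum_Sp_{R_x}(S\mid\eta)\le e^{4\beta w(m)}\pi(\phi_x).$$
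Here it matters that $R_x$ does not depend on $S$, so that summing over cluster shapes costs nothing. Thus
$$I\le2me^{4\beta w(m)}\sum_{x\in W}\pi(\phi_x).\tag{10}$$

Now condition on all spins except $\sigma_x$ and $\sigma'_x$. Let $q,q'$ be the conditional probabilities of $(+,-)$ and $(-,+)$, and let $z$ be the difference between the two corresponding values of $g$. By (7), $e^{-4\beta\Delta}\le q/q'\le e^{4\beta\Delta}$, whatever the value of $h_x$.

The conditional mean of $\phi_x$ is $(q+q')z^2$. The conditional variance of $g$ is at least $qq'z^2/(q+q')$. So the former is at most $(q+q')^2/(qq')\le4e^{4\beta\Delta}$ times the latter. The two spins are conditionally independent, so tensorization of variance gives
$$\sum_{x\in W}\pi(\phi_x)\le4e^{4\beta\Delta}\mathcal E(g).$$
Combine this with (9) and (10). ∎

### 2.3 Clusters are small after a bounded time

For the rest of this section, assume (4), let $m\ge D$, and take $W=B_{m+r}(v)$.

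**Lemma 8.** There are $T=T(\beta,\Delta,D)$ and a function $\theta_v$ of the disorder, with $\mathbb E\theta_v\le e^{-m/D}$, such that the following holds. From any initial state and at any time $t\ge T$, the pair chain on $W$ satisfies $\mathbf P(|\mathcal C_v|>m)\le\theta_v$.

*Proof.* For $y\in B_m(v)$, let $Z^y$ be the pair chain on $B_r(y)\subset W$, started from $(+,-)$. Drive it by the same randomness as the chain on $W$. It then dominates that chain at all times. Let $A_y$ be the event that, in $Z_t^y$, an open path joins $y$ to $V\setminus B_r(y)$.

Whatever the field, an update has probability at least $1-\tanh(\beta\Delta)$ of producing a value that does not depend on the neighbours. So in each unit of time, the pair chain on $B_r(y)$ coalesces with probability at least $[(1-e^{-1})(1-\tanh(\beta\Delta))]^{2D}$. By (8), there is $T(\beta,\Delta,D)$ such that for $t\ge T$,
$$\mathbf P(A_y)\le q_y:=\delta_y(r)+\frac1{20D}.$$
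By (4), $\mathbb Eq_y\le1/(10D)$.

Suppose the points of a set $Y$ have mutual distances at least $2r+2$. Their balls of radius $r$ are disjoint, as are the sets of edges incident to these balls. So the events $(A_y)_{y\in Y}$ are independent given the disorder, and the variables $(q_y)_{y\in Y}$ are independent under $\mathbb P$.

Let $k=\lfloor m/D\rfloor\ge1$. If $|\mathcal C_v|>m$, choose a connected set $S\subset\mathcal C_v$ of size $m+1$ containing $v$. Then $S\subset B_m(v)$. Starting from $y_0=v$, choose $y_1,\dots,y_k\in S$, each at distance exactly $2r+2$ from the set of earlier points. This is possible because $k$ balls of radius $2r+1$ cover at most $kD\le m$ points, and the distance to a set changes by at most one along an edge. Each $y_i$ is joined by an open path to the others, so every $A_{y_i}$ occurs.

Join two vertices when their distance is $2r+2$. This auxiliary graph has degree at most $D$. Let $\mathcal Y$ be the family of its connected sets of size $k+1$ that contain $v$, lie in $B_m(v)$, and have mutual distances at least $2r+2$. The standard count of connected sets gives $|\mathcal Y|\le(eD)^{k+1}$.

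A union bound now proves the probability estimate with $\theta_v=\sum_{Y\in\mathcal Y}\prod_{y\in Y}q_y$. Finally,
$$\mathbb E\theta_v\le(e/10)^{k+1}\le e^{-(k+1)}\le e^{-m/D}.\qquad∎$$

Starting the chain from $\pi_W$ and using (8) gives $\delta_v(m+r)\le\theta_v$. This proves (5).

### 2.4 Entropy dissipation

**Lemma 9.** For $\tau\ge T$,
$$\rho_v(3\tau)\le\theta_v+2b_me^{-\tau}+8\big(\beta\Delta\,m\,b_m\,e^{4\beta(w(m)+\Delta)}/\tau\big)^{1/2}.$$

*Proof.* Let $Z$ be the pair chain on $W$ started from $(+,-)$. By monotonicity, $\rho_v(u)\le\mathbf E\,s_v(Z_u)$ for every $u$. Let $\mathcal U$ be the event that all $2|W|$ clocks ring by time $\tau$. Then $\mathbf P(\mathcal U^c)\le2b_me^{-\tau}$. Let $\nu_t=f_t\pi$ be the law of $Z_{\tau+t}$ conditional on $\mathcal U$.

We bound $f_0$ by a covering argument, as in [14, Lemma 4.4]. Fix $\zeta$. Let $\overline q_i$ and $\underline q_i$ be the maximum and minimum, over the other spins, of the conditional probability that spin $i$ equals $\zeta_i$. Then $\overline q_i\le e^{4\beta\Delta}\underline q_i$.

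Conditioning on the ring times and considering the last update of each spin gives $\nu_0(\zeta)\le\prod_i\overline q_i$. The chain rule gives $\pi(\zeta)\ge\prod_i\underline q_i$. Hence $\log f_0\le8\beta\Delta|W|$.

The standard dissipation inequality $\frac{d}{dt}\pi(f_t\log f_t)\le-4\mathcal E(\sqrt{f_t})$ now gives
$$\int_0^\infty\mathcal E(\sqrt{f_t})\,dt\le2\beta\Delta b_m .$$
Choose $t\in[\tau,2\tau]$ with $\mathcal E(\sqrt{f_t})\le2\beta\Delta b_m/\tau$. Lemma 8 gives $\nu_t(|\mathcal C_v|>m)\le\theta_v$. Also,
$$\rho_v(3\tau)\le\rho_v(\tau+t)\le\mathbf P(\mathcal U^c)+\mathbf P(\mathcal U)\,\nu_t(s_v).$$
Apply Lemma 7 to $\nu_t$. ∎

### 2.5 Amplification

The next lemma is a quenched form of the recursion of Martinelli and Olivieri [12].

**Lemma 10.** For all $t,u\ge0$ and every radius $\ell$,
$$\rho_v(t+u)\le\delta_v(\ell)+\rho_v(u)\sum_{x\in B_\ell(v)}\rho_x(t).$$

*Proof.* Put $B=B_\ell(v)$, and let $A$ be the event that $X_t^+=X_t^-$ on $B$. Given the history up to time $t$, a disagreement at $v$ at time $t+u$ has probability at most $\rho_v(u)$. So $A^c$ contributes at most the second term.

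Add a stationary chain $X$ to the coupling. From time $t$, run chains $Y^\pm$ that start from $X_t$ on $B$ and are frozen to $\pm$ outside $B$. We always have $Y^-\le Y^+$, and on $A$ these chains sandwich $X^-$ and $X^+$.

At time $t$, the law of $Y^+$ is dominated by $\mu_B^+$, and the law of $Y^-$ dominates $\mu_B^-$. The dynamics preserves both relations. So $A$ contributes at most $\mathbf P(Y^+_{t+u}(v)\ne Y^-_{t+u}(v))\le\delta_v(\ell)$. ∎

*Proof of (6).* Take $\tau=K'mb_m^3e^{4\beta w(m)}$, with $K'(\beta,\Delta,D)$ large. Lemma 9 gives $\rho_x(3\tau)\le\theta_x+1/(4b_m)$ for every $x$.

By Markov's inequality, $\sum_{x\in W}\theta_x\le1/4$ except with probability at most $4b_me^{-m/D}$. When this holds, $\sum_{x\in W}\rho_x(3\tau)\le1/2$. Iterating Lemma 10 with $\ell=m+r$ then gives
$$\rho_v(6m\tau)\le2\delta_v(m+r)+4^{-m}.$$
Taking expectations and using (5),
$$\mathbb E\rho_v(6m\tau)\le(4b_m+3)e^{-m/D}\le 7b_me^{-m/D}.\qquad∎$$

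## 3. Proofs of Theorem 1 and Corollary 4

**Lemma 11.** Lattice domains have the sweep bound $w(m)=9d\lceil m^{1/d}\rceil^{d-1}$. If $b(r)=e^{o(r)}$, there is a sweep bound $w(m)=o(m)$ that depends only on $b$.

*Proof.* Every lattice domain is an induced subgraph of a torus, so it suffices to treat $(\mathbb Z/n\mathbb Z)^d$. Put $\ell=\min(n,\lceil m^{1/d}\rceil)$. Any set $S$ of size at most $m$ has $|S|\le\ell^d$.

Split the cycle $\mathbb Z/n\mathbb Z$ into paths of at most $\ell$ vertices by deleting $\lceil n/\ell\rceil$ edges. Take the product decomposition into boxes, and translate it uniformly at random. Each edge is deleted with probability at most $2/\ell$. By Markov's inequality, with probability at least $1/2$, at most $8d\ell^{d-1}$ deleted edges meet $S$.

Order the vertices box by box, lexicographically within each box. An initial segment cuts undeleted edges in only one box, and at most one on each axis-parallel line there. This adds at most $d\ell^{d-1}$ edges.

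For the second claim, we use the random partition of [15]. Fix $L$, choose $\ell$ uniformly in $\{1,\dots,L\}$, and give the vertices i.i.d. uniform labels. Group the vertices $x$ according to the vertex of least label in $B_\ell(x)$. Each group has size at most $b(L)$.

Neighbours $x,y$ are in the same group if the least label in $B_{\ell+1}(x)$ lies in $B_{\ell-1}(x)$. So they are separated with probability at most
$$\frac1L\sum_{\ell=1}^L\log\frac{|B_{\ell+1}(x)|}{|B_{\ell-1}(x)|}\le\varepsilon_L:=\frac{2\log b(L+1)}L .$$
Ordering group by group gives the sweep bound $2\Delta\varepsilon_Lm+\Delta b(L)$, where we may take $\Delta=b(1)$. Since $\varepsilon_L\to0$, the minimum over $L\le m$ is $o(m)$. ∎

*Proof of Theorem 1.* WSM implies (4) for some $r=r(d,C)$. By Lemma 11, the time threshold in (6) is at most $\exp(K_1m^{(d-1)/d})$, with $K_1=K_1(d,\beta,C)$. Taking $m=\lfloor(\log t/K_1)^{d/(d-1)}\rfloor$ proves (2) for large $t$. Enlarging $K$ covers the remaining $t$.

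By (1), (2) and Markov's inequality,
$$\mathbb P(t_{\rm mix}>t)\le4NK\exp\big(-c(\log t)^{d/(d-1)}\big).$$
This gives (3), after enlarging $K$ again. ∎

*Proof of Corollary 4.* Let $t_r=r/(e^2\Delta)$. Let $Y^\pm$ start from $\pm$ and be frozen outside $B_r(v)$. They agree with $X^\pm$ at $v$ at time $t_r$, unless clocks ring successively along a path of $r$ vertices ending at $v$. That event has probability at most $(\Delta t_r)^r/r!\le e^{-r}$. Together with monotonicity, this gives
$$\delta_v(r)\le\mathbf P\big(Y^+_{t_r}(v)\ne Y^-_{t_r}(v)\big)\le\rho_v(t_r)+e^{-r}.\tag{11}$$

(a) By (11), condition (4) holds for some $r=r(d,\psi)$. Then (5) gives WSM.

(b) Use coupling from the past [16]. Generate the clocks and uniforms at negative times on demand, and let $(X_t)_{t\le0}$ be the stationary chain they determine. For each $v$ and $r=1,2,\dots$, run $Y^\pm$ over $[-t_r,0]$, stopping at the first $r$ for which they agree at $v$ at time $0$. They sandwich $X$, so their common value is $X_0(v)$. The output is therefore $X_0\sim\mu$.

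By (2) and (11), the disorder-averaged probability of reaching stage $r$ decays faster than any power of $r$. The number of rings used in that stage is Poisson with mean $O(r^{d+1})$. By Cauchy–Schwarz, the expected number of updates per vertex is bounded.

(c) WSM and subexponential growth imply (4). Apply (6) with $m$ a large multiple of $\log N$, so that $4N\max_v\mathbb E\rho_v(t)\le1/N$. By Lemma 11, the required time is $e^{o(m)}=N^{o(1)}$. Conclude by (1) and Markov's inequality. ∎

## 4. Proof of Theorem 3

We use the theorem of Ding–Xia [10] and Aizenman–Harel–Peled [9]: for the Gaussian RFIM on $\mathbb Z^2$, at every $\beta$ and every positive variance, there is $C_0$ such that $\mathbb E\delta_0(r)\le C_0e^{-r/C_0}$ for all $r\ge0$.

On a torus of side $n'$, this applies when $2r+3\le n'$. Since $\delta_v$ is nonincreasing and vanishes for $r\ge n'/2$, WSM follows.

For boxes we must control balls that meet the boundary. As in [13], the point is that the boundary is one-dimensional. Put $u_y=n-\|y\|_\infty$. The cited theorem and monotonicity give
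$$\mathbb E\delta_y(\ell)\le C_1e^{-\min(\ell,u_y)/C_0}.\tag{12}$$

Fix $v$ and a large $r$, and put $\ell=\lfloor\sqrt r\rfloor$. Let $\Sigma_j$ be the set of vertices at distance $j$ from $v$, and let $A_j=\bigcup_{|i-j|\le\ell}\Sigma_i$. Let $\mathcal J$ consist of the positive multiples $j\le r-\ell$ of $2\ell+2$ that differ by more than $\ell$ from each of the four distances from $v$ to the sides of $\Lambda_n$. For large $r$ we have $|\mathcal J|\ge\sqrt r/3$. The annuli $A_j$, $j\in\mathcal J$, are disjoint and non-adjacent.

Let $F_j$ be the event that an open path joins $\Sigma_{j-1}$ to $\Sigma_{j+\ell+1}$ with its interior vertices in $\Sigma_j\cup\dots\cup\Sigma_{j+\ell}$. If $\mathcal C_v$ leaves $B_r(v)$, then every $F_j$, $j\in\mathcal J$, occurs. The measure $\pi_{B_r(v)}$ is dominated by $\pi_{\bigcup A_j}$, which factorizes over the annuli. So (8) gives
$$\delta_v(r)\le\prod_{j\in\mathcal J}\pi_{A_j}(F_j).\tag{13}$$
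The factors are independent under $\mathbb P$.

Let $Z_j$ count the vertices $y\in\Sigma_j$ joined to $\Sigma_{j+\ell+1}$ by an open path in $\Sigma_j\cup\dots\cup\Sigma_{j+\ell+1}$. Such a path leaves $B_\ell(y)\subset A_j$. By (8) and monotonicity, $\pi_{A_j}(Z_j)\le\sum_{y\in\Sigma_j}\delta_y(\ell)$.

By the choice of $\mathcal J$, for each $u\le\ell$ at most eight vertices of $\Sigma_j$ have $u_y=u$. Therefore (12) gives
$$\mathbb E\,\pi_{A_j}(Z_j)\le8C_1\Big(re^{-\ell/C_0}+\sum_{u\ge0}e^{-u/C_0}\Big)\le C_2 .$$

Each vertex of $\Sigma_j$ has at most one neighbour in $\Sigma_{j-1}$. The set counted by $Z_j$ does not depend on the marks of these edges. If the edges from this set to $\Sigma_{j-1}$ are all unmarked, then $F_j$ fails. Jensen's inequality now gives
$$\mathbb E\,\pi_{A_j}(F_j^c)\ge\mathbb E\,\pi_{A_j}(e^{-4\beta Z_j})\ge e^{-4\beta C_2}.$$
By (13), $\mathbb E\delta_v(r)\le e^{-c\sqrt r}$ for large $r$, uniformly in $n$, $v$ and the boundary condition. So (4) holds for some fixed $r$, and (5) gives WSM. ∎

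## 5. Proof of Theorem 2

Let $Q=\{1,\dots,\ell\}^d$, with $\ell$ even. We consider translates of $Q$ that lie, together with their outer neighbours, in the interior of $\Lambda_n$.

Let $M$ be the sum of the spins in a subset of $Q$, and let $M_0$ be a non-extreme possible value of $M$. The dynamics cannot cross the level $M_0$ without visiting it. Testing the gap on the indicator of the less likely side gives
$$\mathrm{gap}\le\frac{2\ell^d\,\mu(M=M_0)}{\min\{\mu(M>M_0),\,\mu(M<M_0)\}}.\tag{14}$$

For part (a), we need a barrier of order $\ell^{d-1}$ on an event of probability $e^{-O(\ell^d)}$. Forcing the fields to be polynomially small, as in [1], is too expensive. Instead we balance fields of order one.

### 5.1 Balancing the two phases

Below, $\kappa$ denotes constants that depend only on $d$. For finite $A\subset\mathbb Z^d$, let $\partial A$ be its edge boundary, and let $A^\circ$ be the set of its vertices whose neighbours all lie in $A$. Then $|A\setminus A^\circ|\le|\partial A|$ and $|\partial A^\circ|\le2d|\partial A|$. For a function $f$, write $f(A)=\sum_{x\in A}f_x$.

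Call two edges adjacent if they lie on a common unit square. We use two standard facts.

* There are at most $e^{\kappa j}$ connected sets of at most $j$ edges that contain a given edge.
* A finite edge set that meets every unit square in an even number of edges equals $\partial U$ for a unique finite $U$. This applies to any union of connected components (*contours*) of an edge boundary. In particular, $\partial A$ is connected if $A$ and its complement are connected.

For $U\subset Q$, the normalized partition functions of $\mu_U^\pm$ are
$$\Xi^\pm(U)=\sum_{A\subset U}e^{-2\beta|\partial A|\mp2h(A)}.$$
List $Q$ lexicographically as $x_1,x_2,\dots$, and let $Q_k=\{x_1,\dots,x_k\}$. Define
$$f^\pm_{x_k}=\log\frac{\Xi^\pm(Q_k)}{\Xi^\pm(Q_{k-1})}=-\log\mu^\pm_{Q_k}(\sigma_{x_k}=\pm),\qquad\gamma_x=2h_x+f^+_x-f^-_x .$$
For $x_k\in U$, monotonicity gives $\mu^\pm_{U\cap Q_k}(\sigma_{x_k}=\pm)\ge\mu^\pm_{Q_k}(\sigma_{x_k}=\pm)$. Telescoping,
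$$\log\Xi^\pm(U)\le f^\pm(U)\qquad(U\subset Q),\tag{15}$$
with equality when $U=Q_k$.

Call the field *balanced* if, for every $k$, we have $h_{x_k}\in[1,2]$ when $\gamma(Q_{k-1})\le0$, and $h_{x_k}\in[-2,-1]$ otherwise. Since $\gamma(Q_{k-1})$ depends only on earlier fields, this event has probability $\mathbb P(1\le h_x\le2)^{\ell^d}$.

**Lemma 12.** Suppose $\beta$ is large in terms of $d$ and the field is balanced. Then for all $k$,
$$\mu^\pm_{Q_k}(\sigma_y=\pm)\ge\tfrac12\quad(y\in Q_k),\qquad|\gamma(Q_k)|\le5.\tag{16}$$
Moreover, $|\gamma(U)|\le5|\partial U|$ for all $U\subset Q$.

*Proof.* The case $k=0$ is trivial. Assume (16) for all indices up to $k$, and let $U\subset Q_k$.

Split $U$ into maximal runs in the last coordinate direction. Each run is an interval of the enumeration, so it contributes at most $10$ to $|\gamma(U)|$. Each run also accounts for two edges of $\partial U$. Thus
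$$|\gamma(U)|\le5|\partial U|.\tag{17}$$

By (16) and the FKG inequality, $\mu^\pm_{Q_k}(\sigma\equiv\pm\text{ on }U\setminus U^\circ)\ge2^{-|\partial U|}$. This probability equals $\Xi^\pm(U^\circ)\,\Xi^\pm(Q_k\setminus U)/\Xi^\pm(Q_k)$. Using (15) and $\Xi^\pm(U)\ge\Xi^\pm(U^\circ)$, we get
$$\log\Xi^\pm(U)\ge f^\pm(U)-|\partial U|.\tag{18}$$

We now run a Peierls argument for $\mu^+_{Q_{k+1}}$. If $\sigma_y=-$, let $U$ be the minus cluster of $y$ with its holes filled. Then $U\subset Q_{k+1}$, because the complement of $Q_{k+1}$ is connected. The spins are minus on $U\setminus U^\circ$ and plus on the outer neighbours of $U$. Also $U^\circ\subset Q_k$, because $x_{k+1}$ has a neighbour outside $Q_{k+1}$.

We may therefore apply (15), (17) and (18) to $U^\circ$. Since $\Xi^+(U)\ge\Xi^+(U^\circ)$, a given $U$ has probability at most
$$\begin{aligned}e^{-2\beta|\partial U|-2h(U)}\frac{\Xi^-(U^\circ)}{\Xi^+(U)}&\le\exp\big(-2\beta|\partial U|-2h(U\setminus U^\circ)-\gamma(U^\circ)+|\partial U^\circ|\big)\\&\le\exp\big(-(2\beta-4-12d)|\partial U|\big).\end{aligned}$$
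There are at most $e^{\kappa j}$ such sets $U\ni y$ with $|\partial U|=j$. So the total is at most $1/2$ for large $\beta$. The minus measure is treated in the same way.

It follows that $0\le f^\pm_{x_{k+1}}\le\log2$. So $\gamma_{x_{k+1}}$ has the sign of $h_{x_{k+1}}$ and absolute value at most $5$. The sign rule gives $|\gamma(Q_{k+1})|\le5$, which completes the induction. The final claim is (17) with $k=\ell^d$. ∎

### 5.2 The bottleneck

Let $\xi_y=(-1)^{y_1+\dots+y_d}$. Call $Q$ *slow* if the field is balanced on $Q$ and $\xi_yh_y\ge2d\beta$ at every outer neighbour $y$ of $Q$. This has probability at least $e^{-K\ell^d}$, where $K$ does not depend on $\ell$. Let $F=\{x\in Q:x\cdot e_1=1\}$ be a face of $Q$, and let $M=\sum_{x\in F}\sigma_x$.

**Lemma 13.** If $\beta\ge\beta_0(d)$, $\ell$ is large and $Q$ is slow, then
$$\mu(M=0)\le e^{-\ell^{d-1}}\min\{\mu(M>0),\mu(M<0)\}.$$

*Proof.* Each outer neighbour agrees with $\xi$ with conditional probability at least $1/2$, given all other spins. So, given the spins in $Q$, they all agree with $\xi$ with probability at least $2^{-2d\ell^{d-1}}$. It therefore suffices to prove the inequality for the measure on $Q$ with boundary condition $\xi$, with the factor $e^{-(2d+1)\ell^{d-1}}$.

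Let $\Gamma=Q\setminus Q^\circ$, and let $\partial_Q$ denote the part of an edge boundary that lies inside $Q$. The configuration with plus set $P\subset Q$ has weight
$$\exp\big(-2\beta|\partial_QP|+2h(P)+H(P)\big),\qquad H(P)=\beta\sum_{x\in Q,\ y\notin Q,\ x\sim y}\sigma_x\xi_y .$$
The term $H(P)$ depends only on $P\cap\Gamma$, and $H(\emptyset)=H(Q)=0$.

Split each face into $\ell^{d-2}$ parallel lines. On a line, $|\sum_i(-1)^i\sigma_i|$ is at most one plus the number of sign changes. At most $\kappa\ell^{d-2}$ edges lie in more than one face. Hence
$$|H(P)|\le\beta|\partial_QP|+\kappa\beta\ell^{d-2}.\tag{19}$$

*The two sides.* Configurations that are minus on $\Gamma$ have total weight $\Xi^-(Q^\circ)$. Those that are plus on $\Gamma$ have total weight $e^{2h(Q)}\Xi^+(Q^\circ)$. By (16) and FKG, $\Xi^\pm(Q^\circ)\ge2^{-|\Gamma|}e^{f^\pm(Q)}$. Since $\gamma(Q)\ge-5$, each of $\{M>0\}$ and $\{M<0\}$ has weight at least
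$$\exp\big(f^-(Q)-\kappa\ell^{d-1}\big).\tag{20}$$

*Contours that touch $\Gamma$.* Given $P$, let $U$ be the finite set whose boundary is the union of the contours of $\partial P$ having an edge incident to $\Gamma$. Let $A=P\triangle U$, so that $\partial A=\partial P\setminus\partial U$.

No edge of $\partial A$ meets the infinite connected set $\mathbb Z^d\setminus Q^\circ$. Therefore $A\subset Q^\circ$, $U\subset Q$ and $U\cap\Gamma=P\cap\Gamma$.

A unit square that contains an edge of $\partial U$ contains no edge of $\partial A$, so $\mathbf 1_A$ is constant on it. Following each contour from $\Gamma$ shows that $A$ contains no endpoint of an edge of $\partial U$. Consequently
$$|\partial_QP|=|\partial_QU|+|\partial(A\cap U)|+|\partial(A\setminus U)|.$$
By (15) and (19), the total weight of the configurations with a given $U$ is at most
$$\begin{aligned}&e^{-2\beta|\partial_QU|+2h(U)+H(U)}\,\Xi^+(U)\,\Xi^-(Q\setminus U)\\&\qquad\le\exp\big(f^-(Q)+\gamma(U)-\beta|\partial_QU|+\kappa\beta\ell^{d-2}\big).\end{aligned}\tag{21}$$

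*The level $M=0$.* Here $U$ contains exactly half of $F$. Choose $x\in F$ and $z\in Q$ independently and uniformly. Join them by correcting the coordinates in the order $1,\dots,d$. Each edge is used with probability at most $\ell^{1-d}$, and exactly one of $x,z$ lies in $U$ with probability $1/2$. So $|\partial_QU|\ge\ell^{d-1}/2$.

Put $j=|\partial U|$. Since $j\le|\partial_QU|+2d\ell^{d-1}$, we have
$$\ell^{d-1}/2\le j\le(4d+1)|\partial_QU|.$$
Adding all edges incident to $\Gamma$ to $\partial U$ gives a connected set of at most $\kappa j$ edges that contains a fixed edge. Counting these sets and their subsets, there are at most $e^{\kappa j}$ choices of $U$ for each $j$. Lemma 12 gives $\gamma(U)\le5j$. By (21), the weight of $\{M=0\}$ is at most
$$e^{f^-(Q)+\kappa\beta\ell^{d-2}}\sum_{j\ge\ell^{d-1}/2}\exp\Big(-\Big(\frac{\beta}{4d+1}-\kappa\Big)j\Big).$$
Compare this with (20), taking first $\beta_0(d)$ and then $\ell$ large. ∎

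*Proof of Theorem 2(a).* Take the largest even $\ell$ with $K\ell^d\le\log n$. The box contains order $(n/\ell)^d$ translates of $Q$ that are disjoint together with their outer neighbours. They are slow independently, each with probability at least $1/n$. So with probability tending to one, some translate is slow. Apply Lemma 13 and (14). ∎

### 5.3 All $\beta>\beta_c$

Let $\mu_0$ be the zero-field measure on $Q$ with minus boundary condition. Let $m^*$ be the spontaneous magnetization, and put $X=m^*+\ell^{-d}\sum_{x\in Q}\sigma_x$. Then $X\to0$ in $\mu_0$-probability.

We use the Wulff large deviation theorem: for $\beta>\beta_c(d)$ there is $c_W>0$ such that, for every sufficiently small $u>0$,
$$\lim_{\ell\to\infty}\ell^{1-d}\log\mu_0(X\ge u)=-c_Wu^{(d-1)/d}.\tag{22}$$
See [17] for $d=2$. For $d\ge3$ see [18], whose hypotheses hold for all $\beta>\beta_c$ by [19].

Fix such a value $u_1$, and put $\lambda=c_Wu_1^{-1/d}$ and $u_0=3^{-d}u_1$. The rates in (22) at $u_1$ and $u_0$ are then $\lambda u_1$ and $3\lambda u_0$.

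Require that $|h_x-\lambda/\ell|\le\ell^{-d}$ on $Q$, and that $h_y\le-2d\beta-d\log\ell$ on its outer neighbours. This has probability at least $\exp(-K\ell^d\log\ell)$. On this event, for large $\ell$, the outer neighbours are all minus with conditional probability at least $1/2$, given the spins in $Q$. So the marginal of $\mu$ on $Q$ is, up to bounded factors, proportional to $e^{\lambda\ell^{d-1}X}\mu_0$.

Let $u_*$ be the least possible value of $X$ that is at least $u_0$. Under the unnormalized measure $e^{\lambda\ell^{d-1}X}\mu_0$:

* $\{X=u_*\}$ has weight at most $\exp(-(2\lambda u_0-o(1))\ell^{d-1})$;
* $\{X>u_*\}\supset\{X\ge u_1\}$ has weight at least $\exp(-o(\ell^{d-1}))$;
* $\{X<u_*\}\supset\{|X|<u_0\}$ has weight at least $\frac12\exp(-\lambda u_0\ell^{d-1})$.

By (14), $\mathrm{gap}\le\exp(-(\lambda u_0-o(1))\ell^{d-1})$. Take $\ell$ to be a small multiple of $(\log n/\log\log n)^{1/d}$. As in part (a), some translate of $Q$ meets the requirements with probability tending to one. This proves Theorem 2(b). ∎
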